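\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Zp}[1]{\Z_{\mathrm p,#1}}
\newcommand{\Zr}{\Z_{\mathrm r}}
\newcommand{\K}{\mathsf K}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{\mathsf D}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Truncated Octahedral Inequality:\\ a Sharp Refinement and an Extension to All Dimensions}
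\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compare a three-dimensional parallelohedron with the Archimedean
truncated octahedron of the same volume.  We prove that the ratio of
their surface areas is at least the ratio of their mean widths raised
to the power $\eta=0.2030\ldots$.  The exponent is best possible, and
equality holds only for the Archimedean truncated octahedron and the
regular rhombic dodecahedron.  This strengthens the theorem of
Hales--Song and Cesaroni--Novaga and gives global stability with an
explicit constant.  We also show that, in every dimension $n\ge3$, the
regular permutohedron uniquely minimizes the second intrinsic volume
among graphical zonotopes of fixed volume.  The proofs need no computer.
\end{abstract}

\section{Introduction}

A \emph{parallelohedron} is a convex polytope whose translates tile
Euclidean space.  In dimension three there are five combinatorial
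types \cite{Fedorov}, and all of them are \emph{graphical zonotopes}:
Minkowski sums of segments parallel to the edges of a simplex
\cite[\S2.1]{Langi}.  In dimension $n$, the sum of all the edges of a
regular simplex is the \emph{regular permutohedron} $\Zp n$.  For
$n=3$ it is the Archimedean truncated octahedron.

Let $V_k$ denote the $k$th intrinsic volume.  For a convex body
$\Z\subset\R^n$, define the scale-invariant quotients
\[
 q_k(\Z):=\frac{V_k(\Z)}{V_k(\Zp n)}
          \left(\frac{\vol\Zp n}{\vol\Z}\right)^{k/n}.
\]
In dimension three, $V_1$ is twice the mean width and $V_2$ is half the
surface area.  Thus $q_1$ and $q_2$ are the mean width and the surface
area of $\Z$, divided by those of an Archimedean truncated octahedron
of the same volume.

K.~Bezdek conjectured that $q_2\ge1$ for three-dimensional
parallelohedra \cite[Conjecture~7.5]{Bezdek}.  L\'angi proved the
companion inequality $q_1\ge1$ \cite{Langi}, and Jo\'os and L\'angi
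settled the case of rhombic dodecahedra \cite{JoosLangi}.  Local
minimality was obtained by Cesaroni and Novaga among Voronoi cells
\cite{CNlocal} and by Song among all parallelohedra \cite{Song}.  The
conjecture was then proved by Hales and Song \cite{HalesSong}, using an
exact computer certificate, and independently by Cesaroni and Novaga
\cite{CNglobal}, using an entropy inequality.

Several related problems have been solved since.  Cesaroni and Novaga
showed that the regular rhombic dodecahedron has least area at fixed
inradius \cite{CNrhombic}.  Novaga and Song showed that the regular
$24$-cell has least area among four-dimensional parallelohedra of fixed
volume, with a stability estimate \cite{NS4}, and that in high
dimension the least area is asymptotic to $\sqrt2$ times that of a ball
\cite{NSasymptotic}.  To our knowledge, $q_2\ge1$ has remained the best
global bound on the truncated-octahedral type, and it has not been
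extended to a sharp inequality valid in every dimension.

Our first result replaces the constant $1$ by a power of $q_1$.  Let
$\Zr$ be the regular rhombic dodecahedron.  It has
$q_1(\Zr)=(32/27)^{1/6}$ and $q_2(\Zr)=2^{13/6}/(1+2\sqrt3)$.  Put
\begin{equation}\label{eq:eta}
 \eta:=\frac{\log q_2(\Zr)}{\log q_1(\Zr)}
 =\frac{13\log2-6\log(1+2\sqrt3)}{5\log2-3\log3}=0.2030\ldots.
\end{equation}

\begin{theorem}[sharp refinement]\label{thm:three}
Every parallelohedron $\Z\subset\R^3$ satisfies
\begin{equation}\label{eq:three}
 q_2(\Z)\ge q_1(\Z)^{\eta}\ge1.
\end{equation}
The first inequality is an equality if and only if $\Z$ is an
Archimedean truncated octahedron or a regular rhombic dodecahedron.  In
particular, $\eta$ cannot be increased.  The second is an equality if
and only if $\Z$ is an Archimedean truncated octahedron.
\end{theorem}

The outer terms of \eqref{eq:three} recover
\cite[Theorem~1.1]{HalesSong}, with its equality case.  That theorem
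is the case $t=0$ of a one-parameter family of isoperimetric problems,
which we can now solve for every $t$.  Write $w(\Z)$ for mean width.

\begin{corollary}\label{cor:family}
For $t\in\R$, consider
$\area(\partial\Z)\big/\bigl(w(\Z)^t(\vol\Z)^{(2-t)/3}\bigr)$ on
three-dimensional parallelohedra.  For $t\le\eta$ it is minimized by
$\Zp3$, and for $\eta\le t\le1/2$ by $\Zr$.  The minimizer is unique up
to similarity if $t<1/2$ and $t\ne\eta$.  For $t>1/2$ the infimum is
zero.
\end{corollary}

\begin{corollary}[global stability]\label{cor:stability}
For every parallelohedron $\Z\subset\R^3$ there is an Archimedean
truncated octahedron $\Z'$, with the same center and mean width, whose
Hausdorff distance from $\Z$ satisfies
\[
 d_H(\Z,\Z')^2\le200\,w(\Z)^2\log q_2(\Z).
\]
The quadratic order is optimal.
\end{corollary}

Our second result carries the inequality to higher dimensions.

\begin{theorem}[higher dimensions]\label{thm:higher}
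Let $n\ge4$.  Every full-dimensional graphical zonotope
$\Z\subset\R^n$ satisfies
\[
 q_2(\Z)\ge q_1(\Z)^{1/20}\ge1.
\]
Both inequalities are strict unless $\Z$ is a regular permutohedron.
\end{theorem}

Thus, for every $n\ge3$, the regular permutohedron uniquely minimizes
$V_2$ among graphical zonotopes of fixed volume, and Bezdek's conjecture
is the case $n=3$.  We do not claim that $1/20$ is optimal.  The bound
$q_1\ge1$ for graphical zonotopes is the weighted simplex inequality
of Hales and Song \cite[Theorem~2.2]{HalesSong}.
Section~\ref{sec:examples} shows that Theorem~\ref{thm:higher} fails
in general if $V_2$ is replaced by surface area, or if all
space-filling zonotopes are admitted.

\subsection*{Outline of the proof}

Section~\ref{sec:simplex} compares a graphical zonotope with an
arbitrary reference simplex.  With a regular reference, this shows that
$q_1$ controls both the lengths and the directions of the generators.
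The determinant estimate there comes from the proof of
\cite[Theorem~2.2]{HalesSong}.

The derivative of $V_2$ with respect to the length of a generator is
$V_1$ of the projection along that generator.  The projection is again
graphical.  In Section~\ref{sec:projection} we compare it with an
isosceles simplex and evaluate the result at a stationary point.  The
idea of combining stationarity in the generator lengths with an
inequality for projections is taken from Novaga and Song
\cite[\S2]{NS4}, who used it for a non-sharp bound in dimension four.
The new ingredient is the free base length $\mu$ of the isosceles
simplex.  In dimension three, $\mu=2/\sqrt3$ is exact for $\Zp3$ and
$\mu=1$ is exact for $\Zr$.

For $n\ge4$ these two values suffice (Section~\ref{sec:higher}).  For
$n=3$ we choose $\mu$ separately on the three pairs of opposite edges
(Section~\ref{sec:three}).  What remains is a scalar inequality, proved
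in the appendix.  Neither earlier proof of Bezdek's conjecture is used.

\subsection*{Notation}

Bold letters are vectors, and $I$ is the identity matrix.  The edge set
of the complete graph $\K_{n+1}$ is $\E$, and $m:=|\E|=n(n+1)/2$.  Two
distinct edges are either \emph{adjacent} or \emph{disjoint}; the set
of unordered disjoint pairs is $\D$.  The \emph{determinant} of an
$n$-simplex is $n!$ times its volume.  Throughout,
\[
 \theta:=\frac1{n-1},\qquad \eps:=\frac2{\sqrt3}-1=0.154700\ldots.
\]

\section{Graphical zonotopes and reference simplices}\label{sec:simplex}

\subsection{Zonotope formulas}

Fix affinely independent points $\mb v_1,\dots,\mb v_{n+1}\in\R^n$.  For
$e=\{i,j\}$ with $i<j$, let $\mb u_e$ be the unit vector in the
direction $\mb v_i-\mb v_j$.  For $x\in\R_{\ge0}^{\E}$, put
\[
 \Z=\Z(x):=\sum_{e\in\E}[-x_e\mb u_e/2,\;x_e\mb u_e/2].
\]
Up to translation, every graphical zonotope has this form.  Let
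$s_{ef}\in[0,1]$ be the sine of the angle between $\mb u_e$ and
$\mb u_f$.  The standard formulas \cite{Shephard,JoosLangi} are
\begin{equation}\label{eq:formulas}
 V_1=\sum_ex_e,\qquad
 V_2=\sum_{\{e,f\}}s_{ef}x_ex_f,\qquad
 \vol\Z=\sum_{|J|=n}|\det(\mb u_e:e\in J)|\prod_{e\in J}x_e.
\end{equation}
Only spanning trees $J$ contribute to the volume.  The derivative
$A_e:=\partial\vol\Z/\partial x_e$ is the $(n-1)$-dimensional volume of
the projection of $\Z$ to $\mb u_e^\perp$.  Homogeneity, and the fact
that no chord of $\Z$ is longer than $V_1$, give
\begin{equation}\label{eq:Ae}
 \sum_ex_eA_e=n\vol\Z,\qquad V_1A_e\ge\vol\Z.
\end{equation}

\subsection{Comparison with a simplex}

\begin{lemma}\label{lem:reference}
Let $n\ge2$, and let $\mb w_e$ be the edge vectors of any $n$-simplex of
determinant $\delta$, labelled and oriented like the $\mb u_e$.  Put
$C:=\sum_ex_e\mb u_e\mb w_e^T$.  Then $|\det C|=\delta\vol\Z$.  After a
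suitable orthogonal transformation of $\Z$,
\begin{equation}\label{eq:reference}
 \sum_e|\mb w_e|\,x_e\ge\sum_ex_e\,\mb u_e\cdot\mb w_e
 \ge n(\delta\vol\Z)^{1/n}.
\end{equation}
\end{lemma}

\begin{proof}
There is an invertible $M$ with $x_e\mb u_e=\beta_eM\mb w_e$ and
$\beta_e\ge0$.  The vectors $\mb w_e$ of any spanning tree have
determinant $\pm\delta$.  Let $\tau$ be the sum of
$\prod_{e\in J}\beta_e$ over spanning trees $J$.  Then
$\vol\Z=|\det M|\delta\tau$ by \eqref{eq:formulas}, and
$|\det C|=|\det M|\delta^2\tau$ by Cauchy--Binet.  By polar
decomposition, an orthogonal transformation of $\Z$ makes $C$ positive
semidefinite.  The middle term of \eqref{eq:reference} is $\tr C$,
which is at least $n(\det C)^{1/n}$.
\end{proof}

\subsection{The regular simplex}

Now let $\mb w_e$ be the edges of a regular simplex of edge length one.
Its determinant is $\delta_0:=\sqrt{(n+1)/2^n}$.  The permutohedron with
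$V_1=1$ has $\mb u_e=\mb w_e$ and $x_e=1/m$, so that $C=I/n$.  Counting
pairs of edges, we find that its second intrinsic volume is
\begin{equation}\label{eq:v0}
 v_0:=\frac{n-1}{2n}\left(1+\frac{2\sqrt3-3}{n+1}\right)
     =\frac2{\sqrt3}\cdot\frac{n-1}{2n}-\eps S_0,
 \qquad S_0:=\frac{(n-1)(n-2)}{2n(n+1)}.
\end{equation}
Here $S_0=|\D|/m^2$.

For a full-dimensional $\Z$ with $V_1(\Z)=1$, put $\omega:=1/q_1(\Z)$.
Then
\begin{equation}\label{eq:omega}
 \delta_0\vol\Z=(\omega/n)^n,\qquad q_2(\Z)=\frac{V_2(\Z)}{v_0\omega^2}.
\end{equation}
An inequality $q_2\ge q_1^t$ therefore reads $V_2\ge v_0\omega^{2-t}$.
Define
\[
 G:=n\sum_ex_e\mb w_e\mb w_e^T,\qquad R^2:=\tr(G-I)^2,\qquad R\ge0.
\]
Note that $\tr G=n$.

\begin{lemma}\label{lem:regular}
Let $\Z$ be full dimensional, with $V_1(\Z)=1$.
\begin{enumerate}
\item[\textup{(a)}] We have $\det G\ge\omega^{2n}$, and equality forces
$\sum_ex_e\mb u_e\mb u_e^T=I/n$.
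\item[\textup{(b)}] We have
\[
 \sum_e(x_e-1/m)^2\le\frac{2R^2}{n^2},\qquad
 \sum_{\{e,f\}\in\D}x_ex_f\le S_0+\frac{R^2}{n^2}.
\]
\item[\textup{(c)}] After an orthogonal transformation of $\Z$,
$\sum_ex_e|\mb u_e-\mb w_e|^2\le2(1-\omega)$.
\item[\textup{(d)}] We have $\omega\le1$, with equality only for the
regular permutohedron.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U:=n\sum_ex_e\mb u_e\mb u_e^T$.  Cauchy--Binet and Cauchy--Schwarz
give $\omega^{2n}=\det(nC)^2\le\det U\det G$.  Since $\tr U=n$, we have
$\det U\le1$, with equality only if $U=I$.  This proves (a).

For (b), put $d_i:=\sum_{e\ni i}x_e$.  Since $|\mb w_e\cdot\mb w_f|$ is
$1/2$ for adjacent edges and $0$ for disjoint edges,
\[
 \frac{\tr G^2}{n^2}=\frac12\sum_ex_e^2+\frac14\sum_id_i^2,\qquad
 \sum_{\{e,f\}\in\D}x_ex_f
 =\frac12\Bigl(1+\sum_ex_e^2-\sum_id_i^2\Bigr).
\]
Let $X:=\sum_e(x_e-1/m)^2$ and $Y:=\sum_i(d_i-2/(n+1))^2$.  Subtracting
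the values at $x_e=1/m$ gives $R^2/n^2=X/2+Y/4$ and
$\sum_{\D}x_ex_f-S_0=(X-Y)/2$.  Both claims follow.

The sum in (c) equals $2-2\sum_ex_e\mb u_e\cdot\mb w_e$, so (c) follows
from \eqref{eq:reference}, and it shows $\omega\le1$.  If $\omega=1$,
then $G=I$ by (a), all $x_e$ equal $1/m$ by (b), and $\mb u_e=\mb w_e$
by (c).
\end{proof}

\section{Projections and a quadratic inequality}\label{sec:projection}

From now on $n\ge3$.  Consider an $(n-1)$-simplex whose edges at one
vertex have length $1$ and whose other edges have length $\mu$.  The
Gram matrix at that vertex has diagonal entries $1$ and off-diagonal
entries $1-\mu^2/2$.  The simplex therefore exists for
$1\le\mu^2\le2+1/(n-2)$, and its determinant $\delta(\mu)$ is given by
\begin{equation}\label{eq:delta}
 \delta(\mu)^2=(\mu^2/2)^{n-2}\bigl(1+(n-2)(1-\mu^2/2)\bigr).
\end{equation}
Call numbers $(\mu_e)_{e\in\E}$ in this range \emph{admissible} if
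$\mu_e=\mu_f$ whenever $e$ and $f$ are disjoint.  For $n\ge4$ this makes
all the $\mu_e$ equal.  For $n=3$ it leaves one value in $[1,\sqrt3]$
for each pair of opposite edges.

\begin{proposition}\label{prop:quadratic}
For admissible $(\mu_e)$ and every graphical zonotope $\Z=\Z(x)$,
\begin{equation}\label{eq:quadratic}
 V_2(\Z)+\sum_{\{e,f\}\in\D}(\mu_e-1)x_ex_f
 \ge\frac{n-1}2\,(n\vol\Z)^{\theta}
   \Bigl(\sum_e\delta(\mu_e)^{1/(n-2)}x_e\Bigr)^{1-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Keep the directions $\mb u_e$ fixed and regard $x$ as variable.  Put
\[
 Q(x):=V_2+\sum_{\{e,f\}\in\D}(\mu_e-1)s_{ef}x_ex_f,\qquad
 k_e:=\delta(\mu_e)^{1/(n-2)},\qquad \ell(x):=\sum_ek_ex_e.
\]
Since $s_{ef}\le1$, it suffices to bound $Q$ from below.  By homogeneity
we work on the compact set $\Sigma:=\{x\ge0:\ell(x)=1\}$, and we may
assume $\vol\Z>0$.

\emph{Step 1: projection.}
Projection along $\mb u_e$ identifies the two endpoints of $e$ and maps
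the simplex onto a nondegenerate $(n-1)$-simplex.  The image of $\Z$ is
a graphical zonotope on that simplex, of volume $A_e$.  A generator
$f\ne e$ projects to a segment of length $s_{ef}x_f$.  It is parallel to
an edge through the identified vertex exactly when $f$ is adjacent to
$e$.  Apply Lemma~\ref{lem:reference} in dimension $n-1$, with the
isosceles simplex of base length $\mu_e$ as reference.  The left side of
\eqref{eq:reference} is then $\partial Q/\partial x_e$, so
\begin{equation}\label{eq:derivative}
 \frac{\partial Q}{\partial x_e}
 \ge(n-1)\bigl(k_e^{\,n-2}A_e\bigr)^{\theta}.
\end{equation}

\emph{Step 2: a minimizer.}
Apply \eqref{eq:derivative} to a largest $x_e$.  Since
$2Q\ge x_e\,\partial Q/\partial x_e$, the second part of \eqref{eq:Ae}
shows that $Q/(\vol\Z)^\theta$ is bounded below on $\Sigma$ by a
positive constant.  Fix $p$ with $\theta<p<2/n$, and put $t:=2-np$.
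Then $0<t<(n-2)/(n-1)$.  The function
\[
 F:=\frac{Q}{\ell^{\,t}(\vol\Z)^p}
\]
is homogeneous of degree zero, and on $\Sigma$ it tends to infinity as
the volume tends to zero.  Hence it attains its minimum at a point of
$\Sigma$ with positive volume.

\emph{Step 3: stationarity.}
At that point put $\tau_e:=A_e/(nk_e\vol\Z)$.  By \eqref{eq:Ae},
$\sum_ek_ex_e\tau_e=1$, so some edge $e$ has $x_e>0$ and $\tau_e\le1$.
For this edge $\partial F/\partial x_e=0$, that is,
$\partial Q/\partial x_e=Qk_e\bigl(t+(2-t)\tau_e\bigr)$.  Comparison with
\eqref{eq:derivative} gives
\begin{equation}\label{eq:stationary}
 Q\,\bigl(t+(2-t)\tau_e\bigr)\ge(n-1)(n\vol\Z)^\theta\tau_e^\theta.
\end{equation}
By \eqref{eq:Ae} and $V_1\le1/\min_fk_f$, we also have
$\tau_e\ge\min_fk_f/(n\max_fk_f)$.  For $n\ge4$ this lower bound is
$1/n$.  For $n=3$ it exceeds $1/9$, because
$\sqrt3/2\le\delta(\mu)\le1$ on $[1,\sqrt3]$.  We claim that
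\[
 t+(2-t)\tau_e\le\frac{n-2+n\tau_e}{n-1}\le2\tau_e^\theta.
\]
The first inequality holds because $\tau_e\le1$ and $t<(n-2)/(n-1)$.
By concavity, the second need only be checked at the ends of the range
of $\tau_e$.  It is an equality at $1$, and also at $1/9$ when $n=3$.
At $1/n$ it says $n\le2^{n-1}$.  Thus \eqref{eq:stationary} gives
$Q\ge\frac{n-1}2(n\vol\Z)^\theta$ at the minimizer.

If $v$ is the largest volume on $\Sigma$, it follows that
$F\ge\frac{n-1}2n^\theta v^{\theta-p}$ throughout $\Sigma$.  Letting
$p\downarrow\theta$ proves the proposition.
\end{proof}

Two constant choices of $\mu$ are of special use.  Put
\begin{equation}\label{eq:vstar}
 v_*:=\frac{n-1}{2n}\left(\frac{2n}{n+1}\right)^{\theta/2}.
\end{equation}

\begin{corollary}\label{cor:two}
If $\Z$ is full dimensional and $V_1(\Z)=1$, then
\begin{align}
 V_2&\ge v_*\,\omega^{n\theta},\label{eq:far}\\
 V_2&\ge v_0-\frac2{\sqrt3}\cdot\frac{n-1}{2n}\,(1-\omega^{n\theta})
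          -\frac{\eps R^2}{n^2}.\label{eq:near}
\end{align}
\end{corollary}

\begin{proof}
For constant $\mu$, by \eqref{eq:omega}, the right side of
\eqref{eq:quadratic} is
$\frac{n-1}{2n}(\delta(\mu)/\delta_0)^\theta\omega^{n\theta}$.
Formula \eqref{eq:delta} gives $\delta(1)/\delta_0=\sqrt{2n/(n+1)}$ and
$\delta(2/\sqrt3)/\delta_0=(2/\sqrt3)^{n-1}$.  The choice $\mu=1$ proves
\eqref{eq:far}.  The choice $\mu=2/\sqrt3$, with
Lemma~\ref{lem:regular}(b) and \eqref{eq:v0}, proves \eqref{eq:near}.
\end{proof}

\section{Dimensions four and higher}\label{sec:higher}

\subsection{The permutohedral inequality}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Normalize $V_1=1$, and put $L:=-\log\omega$ and $p:=39/20$.  By
Lemma~\ref{lem:regular}(d), we may assume $L>0$, and we must show that
$V_2>v_0\omega^p$.  This follows from \eqref{eq:far} unless
\begin{equation}\label{eq:L}
 L\le\frac{\log(v_0/v_*)}{19/20-\theta},
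\end{equation}
so assume \eqref{eq:L}.

Write the eigenvalues of $G$ as $1+t_i$.  Then $t_i>-1$,
$\sum_it_i=0$, and $\sum_it_i^2=R^2$.  Put $\gamma:=1/\sqrt3$ if $n=4$
and $\gamma:=1$ if $n\ge5$.  Then $\sum_it_i^3\le\gamma R^3$.  For
$n\ge5$ this is clear.  For $n=4$ it follows by AM--GM from
$\sum_it_i^3=3\prod_{j=2}^4(t_1+t_j)$ and
$R^2=\sum_{j=2}^4(t_1+t_j)^2$.

For $t>-1$ we have $t-\log(1+t)\ge t^2/(2+4t/3)$.  Indeed, the
difference vanishes at $0$ and has derivative
$4t^3/\bigl((1+t)(6+4t)^2\bigr)$.  Lemma~\ref{lem:regular}(a) and
Cauchy--Schwarz now give
\begin{equation}\label{eq:R}
 2nL\ge-\log\det G\ge\sum_i\frac{t_i^2}{2+4t_i/3}
 \ge\frac{R^2}{2+4\gamma R/3}.
\end{equation}
Insert this in \eqref{eq:near}, and use $1-\omega^{n\theta}\le n\theta L$
and $1-\omega^p\ge pL(1-pL/2)$.  The result is
\begin{equation}\label{eq:balance}
 \frac{V_2-v_0\omega^p}{L}\ge
 \left[pv_0\Bigl(1-\frac{pL}2\Bigr)-\frac1{\sqrt3}\right]
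 -\left[\frac{2\eps}n\Bigl(2+\frac{4\gamma R}3\Bigr)\right].
\end{equation}

For $n=4$ we have $v_0>0.4098$ and $\log(v_0/v_*)<0.0105$.  For $n\ge5$
we have $v_0>0.4309$, since $v_0$ increases with $n$.  Moreover
$(n+1)\log(1+1/n)\le2\log2$, which is equivalent to
$\theta\log\frac{2n}{n+1}\ge\frac{\log2}{n+1}$.  Hence
\[
 \log\frac{v_0}{v_*}\le\frac{2\sqrt3-3-\frac12\log2}{n+1}
 <\frac{0.1176}{n+1}\qquad(n\ge5).
\]
Applying \eqref{eq:L} and then \eqref{eq:R}, we obtain the following
bounds for the two brackets in \eqref{eq:balance}.
\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
 & $L$ & $2nL$ & $R$ & first bracket & second bracket\\
\midrule
$n=4$ & $<0.0171$ & $<0.137$ & $<0.58$ & $>0.20$ & $<0.19$\\
$n\ge5$ & $<0.028$ & $<0.336$ & $<1.08$ & $>0.23$ & $<0.22$\\
\bottomrule
\end{tabular}
\end{center}
In both cases $V_2>v_0\omega^p$.
\end{proof}

\subsection{Two examples}\label{sec:examples}

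These examples are not used in any proof.  They show that two natural
variants of Theorem~\ref{thm:higher} are false.

First, the permutohedron need not minimize surface area among graphical
zonotopes.  Take a connected graph on $n+1$ vertices, with unit weights
and $d$ spanning trees.  For each unordered cut $b$, let $r_b$ be the
number of crossing edges, and let $\gamma_b$ be the product of the
numbers of spanning trees of the two sides.  By
\cite[\S4]{HalesSong}, the corresponding zonotope in canonical position
has
\[
 \frac{\area(\partial\Z)}{(\vol\Z)^{(n-1)/n}}
 =2d^{\frac1{2n}-1}\sum_b\gamma_b\sqrt{r_b}.
\]
Let $n=7$.  For $\K_8$, which gives $\Zp7$, we have $d=2^{18}$, and the
sum is $134456\sqrt7+36288\sqrt{12}+21000\sqrt{15}+35840$.  The quotient
is $11.134\ldots$.  For $\K_{4,4}$ we have $d=2^{12}$, and the sum is
$6912+1296\sqrt6+864\sqrt8+16\sqrt{10}$.  The quotient is
$11.127\ldots$, which is smaller.

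Second, project the unit cube in the edge space of $\K_{3,3}$
orthogonally to the four-dimensional cycle space.  The image is a
space-filling zonotope \cite{McMullen} of volume $9$.  Its nine
generators have squared length $4/9$.  Their inner products have
absolute value $2/9$ on $18$ pairs and $1/9$ on the other $18$.  Hence
$V_2/\vol^{1/2}=\frac23(\sqrt{12}+\sqrt{15})=4.891\ldots$, whereas
$\Zp4$ gives $4.902\ldots$.

\section{Three-dimensional parallelohedra}\label{sec:three}

Let $n=3$.  Every parallelohedron is now a translate of some $\Z(x)$
\cite[\S2.1]{Langi}.  Vanishing $x_e$ are allowed, so the five Fedorov
types are treated together.  The constants are
\[
 \delta(\mu)=\mu\sqrt{1-\mu^2/4},\qquad
 v_0=\frac{1+2\sqrt3}{12},\qquad v_*=\frac13\Bigl(\frac32\Bigr)^{1/4}.
\]
With $V_1=1$, the regular rhombic dodecahedron has
$\omega=\omega_{\mathrm r}:=(27/32)^{1/6}$ and
$V_2=\sqrt2/4=v_*\omega_{\mathrm r}^{3/2}$.  So it gives equality in
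\eqref{eq:far}, and \eqref{eq:eta} is equivalent to
\begin{equation}\label{eq:eta-again}
 v_*=v_0\,\omega_{\mathrm r}^{1/2-\eta}.
\end{equation}

\subsection{Pairs of opposite edges}

Normalize $V_1=1$.  For $i=1,2,3$, let $y_i$ be the sum of $x_e$ over the
$i$th pair of opposite edges.  Then $y_1+y_2+y_3=1$.  In suitable
coordinates the $i$th pair of the regular tetrahedron has edge vectors
$(\mb e_j\pm\mb e_k)/\sqrt2$ up to sign, where $\{i,j,k\}=\{1,2,3\}$.
Hence $G_{ii}=\frac32(1-y_i)$, and $G_{jk}$ is $\pm\frac32$ times the
difference of the two lengths in the $i$th pair.
Lemma~\ref{lem:regular}(a) and Hadamard's inequality give
\begin{equation}\label{eq:hadamard}
 \omega^6\le\det G\le\frac{27}8\prod_i(1-y_i).
\end{equation}

For $\mu_1,\mu_2,\mu_3\in[1,\sqrt3]$, define
\begin{equation}\label{eq:PhiT}
 \Phi:=\Bigl(\frac{\sqrt2}9\sum_iy_i\,\delta(\mu_i)\Bigr)^{1/2},
 \qquad T:=\frac14\sum_i(\mu_i-1)y_i^2.
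\end{equation}
By \eqref{eq:omega}, $3\vol\Z=\sqrt2\,\omega^3/9$.  The product of the
two lengths in the $i$th pair is at most $y_i^2/4$.
Proposition~\ref{prop:quadratic} therefore gives
\begin{equation}\label{eq:master}
 V_2\ge\omega^{3/2}\Phi-T.
\end{equation}
The appendix chooses the $\mu_i$.  Put $a:=v_0-v_*$ and
$b:=(32/27)^{1/4}-1$.

\begin{lemma}[scalar inequality]\label{lem:scalar}
Let $y_1,y_2,y_3\ge0$ have sum one, and let $\sigma\in[0,1]$ satisfy
\begin{equation}\label{eq:constraint}
 (32/27)^\sigma\le4\prod_i(1-y_i).
\end{equation}
There are $\mu_1,\mu_2,\mu_3\in[1,\sqrt3]$ such that
\begin{equation}\label{eq:scalar}
 \Phi\ge v_*+a\sigma+\bigl(1+b(1-\sigma)\bigr)T.
\end{equation}
They can be chosen so that the inequality is strict, except when
$\sigma=1$ and $y=(\frac13,\frac13,\frac13)$, or when $\sigma=0$ and $y$
is a permutation of $(\frac12,\frac12,0)$.
\end{lemma}

\subsection{Completion of the proof}

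\begin{proof}[Proof of Theorem~\ref{thm:three}]
The second inequality and its equality case are
Lemma~\ref{lem:regular}(d).  For the first we must show that
$V_2\ge v_0\omega^{2-\eta}$.  If $\omega<\omega_{\mathrm r}$, then
\eqref{eq:far} and \eqref{eq:eta-again} give
\[
 V_2\ge v_*\omega^{3/2}
 =v_0\omega^{2-\eta}(\omega_{\mathrm r}/\omega)^{1/2-\eta}
 >v_0\omega^{2-\eta}.
\]

Otherwise write $\omega=\omega_{\mathrm r}^{1-\sigma}$ with
$0\le\sigma\le1$.  Then \eqref{eq:hadamard} implies
\eqref{eq:constraint}.  By convexity,
$\omega^{-3/2}=(1+b)^{1-\sigma}\le1+b(1-\sigma)$.  Choose the $\mu_i$ as
in Lemma~\ref{lem:scalar}.  Inequality \eqref{eq:master}, weighted
AM--GM, and \eqref{eq:eta-again} give
\[
 \omega^{-3/2}V_2\ge\Phi-\omega^{-3/2}T
 \ge(1-\sigma)v_*+\sigma v_0
 \ge v_*^{1-\sigma}v_0^\sigma=v_0\omega^{1/2-\eta}.
\]

Equality can occur only in the two exceptional cases of the lemma.  In
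the first, $\omega=1$, and $\Z$ is an Archimedean truncated octahedron.
In the second, both inequalities in \eqref{eq:hadamard} are equalities.
Then $G$ is diagonal, so $\Z$ has exactly four nonzero generators, each
of length $1/4$.  By Lemma~\ref{lem:regular}(a), their unit directions
satisfy $\sum\mb u_e\mb u_e^T=\frac43I$.  Their Gram matrix is therefore
$\frac43(I-\mb z\mb z^T)$ for a unit vector $\mb z\in\R^4$ with entries
$\pm\frac12$.  After changes of sign, all their inner products are
$-1/3$.  Thus $\Z$ is a regular rhombic dodecahedron.  Conversely, both
bodies give equality by \eqref{eq:eta}.
\end{proof}

\subsection{The two corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
The functional is a constant multiple of $q_2/q_1^t$.  By
Theorem~\ref{thm:three},
\[
 q_2/q_1^t\ge q_1^{\eta-t},
\]
with equality only for $\Zp3$ and $\Zr$.  This settles $t\le\eta$.  It
also settles $\eta<t\le1/2$ among the bodies with $q_1\le q_1(\Zr)$.
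For the remaining bodies, write \eqref{eq:far} as
$q_2/q_1^{1/2}\ge q_2(\Zr)/q_1(\Zr)^{1/2}$ and multiply by
$q_1^{1/2-t}\ge q_1(\Zr)^{1/2-t}$, which is strict for $t<1/2$.
Finally, on a $1\times1\times h$ box the functional has order
$h^{(1-2t)/3}$ as $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
Normalize $V_1=1$, so that $w(\Z)=1/2$.  Since $\eta>1/5$,
Theorem~\ref{thm:three} gives $L:=-\log\omega\le5\log q_2$.  The second
elementary symmetric function of the eigenvalues of $G$ is $3-R^2/2$.
Newton's inequality and Lemma~\ref{lem:regular}(a) give
$(3-R^2/2)^2\ge9\det G\ge9\omega^6$.  Hence
$R^2\le6(1-\omega^3)\le18L$, and Lemma~\ref{lem:regular}(b) gives
$\sum_e(x_e-1/6)^2\le4L$.

Position $\Z$ as in Lemma~\ref{lem:regular}(c), and let $\Z'$ be the
centered zonotope generated by the vectors $\mb w_e/6$.  By
Cauchy--Schwarz,
\[
 2d_H(\Z,\Z')\le\sum_ex_e|\mb u_e-\mb w_e|+\sum_e|x_e-1/6|
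 \le(\sqrt2+\sqrt{24})\sqrt L.
\]
Thus $d_H(\Z,\Z')^2\le10L\le50\log q_2=200\,w(\Z)^2\log q_2$.

For optimality, apply $\operatorname{diag}(e^t,e^{-t},1)$ to $\Zp3$.
The function $\log q_2$ is smooth in $t$ and is least at $t=0$, so it is
$O(t^2)$.  The inertia tensor differs from a scalar matrix by order
$|t|$.  That tensor is scalar for every Archimedean truncated
octahedron and is locally Lipschitz in Hausdorff distance.  The distance
to every such body is therefore at least a constant times $|t|$.
\end{proof}

\appendix
\section{Proof of the scalar inequality}

We prove Lemma~\ref{lem:scalar}.  Put
$c:=\eps/12$ and
$\gamma_0:=\delta(2/\sqrt3)-\delta(1)=\frac{2\sqrt2}3-\frac{\sqrt3}2$.
Numerically,
\begin{gather*}
 a=0.0031144\ldots,\qquad b=0.043389\ldots,\qquad c=0.012891\ldots,\\
 \gamma_0=0.076783\ldots,\qquad \log(32/27)=0.169899\ldots.
\end{gather*}
For $\mu_i\in[1,\sqrt3]$, let
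\[
 \Gamma:=\frac1{\gamma_0}\sum_iy_i\bigl(\delta(\mu_i)-\delta(1)\bigr)\ge0.
\]
By \eqref{eq:PhiT}, $\Phi$ is an increasing concave function of
$\Gamma$.  Its value is $v_*$ at $\Gamma=0$ and
$2/(3\sqrt3)=v_*+a+c$ at $\Gamma=1$.  Hence
\begin{equation}\label{eq:chord}
 \Phi-v_*\ge(a+c)\min(\Gamma,1).
\end{equation}

\subsection{The case in which every $y_i$ is at most one half}

Put $\xi_i:=2-6y_i\in[-1,2]$, so that $\sum_i\xi_i=0$, and choose
\[
 \mu_i:=1+\eps(1+\xi_i)\in[1,\,2\sqrt3-2].
\]
Define $r\in[0,1]$, $\kappa$, and $\lambda$ by
\[
 \sum_i\xi_i^2=6r^2,\qquad \sum_i\xi_i^3=6(r^2-\kappa),\qquad
 \lambda:=r^2+\kappa/5.
\]
Since the $\xi_i$ sum to zero, $\sum_i\xi_i^4=18r^4$ and
$\sum_i\xi_i^3\le6r^3$.  Thus $\kappa\ge r^2(1-r)\ge0$, and
\begin{equation}\label{eq:kappa}
 r^2(1-r^2)\le2\kappa,\qquad
 \lambda(1-\lambda)\le r^2(1-r^2)+\frac\kappa5\le\frac{11}5\kappa.
\end{equation}
Expanding the two polynomials gives
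\begin{equation}\label{eq:expand}
 T=c\Bigl(1-r^2-\frac\kappa2\Bigr)\le c(1-\lambda),\qquad
 4\prod_i(1-y_i)=\frac{32}{27}\Bigl(1-\frac{5\lambda}{32}\Bigr).
\end{equation}
Since $T\ge0$, we have $0\le\lambda\le1$.

\emph{The left side of \eqref{eq:scalar}.}
Let $h(\xi):=\bigl(\delta(1+\eps(1+\xi))-\delta(1)\bigr)/\gamma_0$.  Then
$h(-1)=0$ and $h(0)=1$.  The cubic Hermite interpolant of $h$ at the
nodes $-1,0,0,2$ is $(1+\xi)(1-\alpha\xi-\beta\xi^2)$, where
\[
 \alpha=1-\frac{\eps}{\sqrt6\,\gamma_0}\in(0.1774,0.1775),\qquad
 \beta=\frac14\Bigl(1-2\alpha-\frac{h(2)}3\Bigr)\in(0.0186,0.0187).
\]
All nonzero Taylor coefficients of $\delta(\mu)$ at $0$ after the linear
one are negative, so $h^{(4)}<0$ on $[-1,2]$.  The interpolation error
is $h^{(4)}(\zeta)(\xi+1)\xi^2(\xi-2)/24$ for some $\zeta\in[-1,2]$, and
this is nonnegative.  So $h$ lies above its interpolant.  Multiplying by
$y_i=(2-\xi_i)/6$ and summing gives
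\[
 \Gamma\ge\Gamma':=1-r^2-(\alpha-\beta)\kappa-3\beta r^2(1-r^2).
\]
As $\Gamma'\le1$, inequality \eqref{eq:chord} gives
$\Phi-v_*\ge(a+c)\Gamma'$.

\emph{The right side of \eqref{eq:scalar}.}
By \eqref{eq:constraint} and \eqref{eq:expand},
\[
 \sigma\le1-f(\lambda),\qquad
 f(\lambda):=\frac{\log(1-5\lambda/32)}{\log(27/32)}
 =\sum_{j\ge1}f_j\lambda^j.
\]
The $f_j$ are positive and sum to one.  Since
$\lambda-\lambda^j\le(j-1)\lambda(1-\lambda)$, we get
$\lambda-f(\lambda)\le(f'(1)-1)\lambda(1-\lambda)$.  Here
$f'(1)=5/(27\log(32/27))<1.09$.  Therefore
\[
 \sigma\le\tilde\sigma:=1-\lambda+0.09\,\lambda(1-\lambda).
\]
The right side of \eqref{eq:scalar} is strictly increasing in $\sigma$,
because $bT\le bc<a$.  Replace $\sigma$ by $\tilde\sigma$, and use
$1-\tilde\sigma\le\lambda$ and $T\le c(1-\lambda)$.  This bounds the
right side by
\[
 v_*+a(1-\lambda)+T+(0.09a+bc)\lambda(1-\lambda).
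\]

\emph{Comparison.}
By \eqref{eq:expand}, the left side of \eqref{eq:scalar} minus the right
side is at least
\[
 \Bigl[c\bigl(\tfrac12-\alpha+\beta\bigr)
      +a\bigl(\tfrac15-\alpha+\beta\bigr)\Bigr]\kappa
 -3\beta(a+c)r^2(1-r^2)-(0.09a+bc)\lambda(1-\lambda).
\]
The bracket exceeds $0.0045$.  Also $6\beta(a+c)<0.0018$ and
$\frac{11}5(0.09a+bc)<0.0019$.  By \eqref{eq:kappa}, the difference is
at least $0.0008\,\kappa\ge0$.

Equality requires $\kappa=0$ and $\sigma=\tilde\sigma$, so $r=0$ or
$r=1$.  If $r=0$, then all $y_i=1/3$ and $\sigma=1$.  If $r=1$, then
$\xi$ is a permutation of $(-1,-1,2)$ and $\sigma=0$.  These are the two
stated exceptions.

\subsection{The remaining case}

Relabel so that $y_1>1/2$ and $y_2\ge y_3$.  Then
\[
 4\prod_i(1-y_i)=4(1-y_1)(y_1+y_2y_3)<1+2y_2y_3.
\]
Hence \eqref{eq:constraint} forces $y_3>0$ and
$a\sigma<2ay_2y_3/\log(32/27)<0.0367\,y_2y_3$.  We have $1+b<1.0434$ and
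$(a+c)/\gamma_0>0.2084$.  Both choices below have $\Gamma<1$.  By
\eqref{eq:chord}, it is therefore enough to show
\begin{equation}\label{eq:last}
 0.2084\sum_iy_i\bigl(\delta(\mu_i)-\delta(1)\bigr)
 >0.0367\,y_2y_3+1.0434\,T.
\end{equation}

Suppose first that $y_2\ge2y_3$, so that $y_3<1/6$.  Take
$\mu=(1,1,13/10)$.  Since $\delta(13/10)-\delta(1)>0.1218$, the left
side of \eqref{eq:last} exceeds $0.0253\,y_3$.  Since $y_2<1/2-y_3$, the
right side is less than
\[
 y_3\bigl(0.0367(\tfrac12-y_3)+0.0783\,y_3\bigr)
 =y_3(0.01835+0.0416\,y_3)<0.0253\,y_3.
\]

Suppose next that $y_2<2y_3$.  Put $z:=y_2+y_3<1/2$, and note that
$y_2y_3\ge2z^2/9$.  Take $\mu=(1,6/5,6/5)$.  Since
$\delta(6/5)-\delta(1)>0.0939$, the left side of \eqref{eq:last} exceeds
$0.0195\,z$.  The right side is less than
\[
 0.0367\,y_2y_3+0.0522\,(z^2-2y_2y_3)<0.0372\,z^2<0.0186\,z.
\]
Thus \eqref{eq:scalar} holds strictly when some $y_i$ exceeds $1/2$.
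This completes the proof of Lemma~\ref{lem:scalar}.\qed

\end{document}
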